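# THE WEIL-ÉTALE DIRECT IMAGE VIA POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives a short proof of Geisser's comparison [2, 3] between the étale topology and Lichtenbaum's Weil-étale topology [7]. Let $X$ be of finite type over $\mathbb F_q$, and let $\pi:\bar X\to X$ be its base change to $\bar{\mathbb F}_q$. Write $\hat G$ for the Galois group of $\mathbb F_q$, and $G\subseteq \hat G$ for the group of powers of the Frobenius $\varphi$. The $G$-equivariant étale sheaves on $\bar X$ form the category $\mathcal T_G$ of Weil-étale sheaves. Pull-back gives a functor $\gamma^*:\mathcal T_{\hat G}\to\mathcal T_G$ from the category of étale sheaves on $X$, and the problem is to derive its right adjoint $\gamma_*$. The answer is given by Theorems 1.1 and 1.2 of [2], which we now state.

**Theorem 1.1.** *Let $\mathcal F$ be in $\mathcal T_G$. As a complex of sheaves on $\bar X$ with continuous $\hat G$-action, $R\gamma_*\mathcal F$ is represented by*

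$$U\longmapsto\Big[\operatorname*{colim}_m\bigoplus_{i\in\mathbb Z/m}\mathcal F(\varphi^iU)\xrightarrow{\ t-1\ }\operatorname*{colim}_m\bigoplus_{i\in\mathbb Z/m}\mathcal F(\varphi^iU)\Big].$$

The colimit is taken over sufficiently divisible $m$. Writing $f^{(i)}$ for a section $f$ placed in the $i$th summand, the transition maps, the operator $t$, and the action of $g\in\hat G$ are

$$\delta_m^nf^{(i)}=\sum_{j=0}^{n-1}f^{(i+mj)},\qquad tf^{(i)}=(\varphi f)^{(i+1)},\qquad gf^{(i)}=f^{(i-a)}.\tag{1}$$

In the last formula $g\equiv\varphi^a \bmod m\hat G$, and the result is a section over $gU$.

**Theorem 1.2.** *Every complex $\mathcal G^\cdot$ in $\mathcal T_{\hat G}$ satisfies the projection formula*

$$\tau:R\gamma_*\mathbb Z\otimes^L\mathcal G^\cdot\xrightarrow{\ \sim\ }R\gamma_*\gamma^*\mathcal G^\cdot .$$

As in [3], no boundedness is assumed. The comparison is completed by identifying $R\gamma_*\mathbb Z$ with Kahn's complex $\mathbb Z^c$ [5, Def. 4.1]. This yields a distinguished triangle

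$$\mathcal G^\cdot\to R\gamma_*\gamma^*\mathcal G^\cdot\to\mathcal G^\cdot\otimes\mathbb Q[-1]\xrightarrow{\ \delta\ }\mathcal G^\cdot[1]\tag{2}$$

together with a formula for $\delta$. We prove all of these statements, as well as their consequences for torsion and rational coefficients. The applications to Tate's conjecture and to zeta values in [2] are not revisited.

The proof rests on two observations. The first is that the colimit in Theorem 1.1 is $\pi^*\pi_*\mathcal F$. In [2, 3] it is obtained from $\mathcal Hom(\mathbb Z[G],\mathcal F)$ through two explicit isomorphisms, which are then checked against both group actions and the transition maps. We work on $X$ instead. There the complex is $\pi_*\mathcal F\xrightarrow{t-1}\pi_*\mathcal F$, equivariance for $\hat G$ is automatic, and Theorem 1.2 is the projection formula for $\pi_*$.

The second is that, with $\varphi$ acting by $x\mapsto x+1$, the sequence

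$$0\to\mathbb Z\to\mathbb Q[x]\to\mathbb Q[x]/\mathbb Z\to0$$

is a $\gamma_*$-acyclic resolution of $\mathbb Z$, and applying $\gamma_*$ to it gives $\mathbb Z^c$ term by term. In [2, 3] one first computes the cohomology of $R\gamma_*\mathbb Z$. One then writes down a map to $\mathbb Z^c$, involving a correction term $\frac12$, and verifies that it is equivariant, passes to the colimit, and is a chain map. Here no such map is needed, and the only calculation is that a difference operator lowers the degree of a polynomial by one.

The theorems are Geisser's, and the complex $\mathbb Z^c$ is Kahn's. Our first observation is the sheaf version of the standard description of Weil-étale cohomology through $\varphi-1$ on $\bar X$; see [7] and [4, §5]. Killing $H^1$ by an infinite Jordan block is a device familiar from Beilinson's unipotent nearby cycles [1]. Kahn gives another proof of $R\gamma_*\mathbb Z\cong\mathbb Z^c$ in [6, Appendix A]. We have not seen that appendix, so the comparisons above refer to [2, 3] only.

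## 2. Passage to the algebraic closure

All sheaves are sheaves of abelian groups, and all étale morphisms are of finite type. For $V$ étale over $X$ put $\bar V=V\otimes_{\mathbb F_q}\bar{\mathbb F}_q$. For $U$ étale over $\bar X$ and $g\in\hat G$ put $gU=U\otimes_{\bar{\mathbb F}_q,g}\bar{\mathbb F}_q$. Then $g\bar V=\bar V$ canonically.

An object of $\mathcal T_G$ is an étale sheaf $\mathcal F$ on $\bar X$ with isomorphisms $\varphi:\mathcal F(U)\to\mathcal F(\varphi U)$, natural in $U$. Every $G$-module gives such an object, with constant underlying sheaf.

The functor $\pi^*$ identifies $\mathcal T_{\hat G}$ with the sheaves on $\bar X$ carrying a continuous $\hat G$-action (SGA 7, XIII 1.1.3), and $\gamma^*$ restricts this action to $G$. Accordingly, sections of an object $\mathcal G$ of $\mathcal T_{\hat G}$ over $U$ mean sections of $\pi^*\mathcal G$.

For $\mathcal F$ in $\mathcal T_G$, the action of $\varphi$ on the groups $\mathcal F(\bar V)$ defines an automorphism $t$ of the sheaf $\pi_*\mathcal F$ on $X$. A map $\pi^*\mathcal G\to\mathcal F$ commutes with $\varphi$ exactly when its adjoint has $t$-invariant image. Hence

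$$\gamma_*\mathcal F=\ker(t-1:\pi_*\mathcal F\to\pi_*\mathcal F).\tag{3}$$

We use the following standard facts on limits (EGA IV 8.8.2 and 17.7.8, and [8, III 1.16]). Every $U$ étale over $\bar X$ has a model $U_r$ which is étale over $X_r=X\otimes_{\mathbb F_q}\mathbb F_{q^r}$ for some $r$. If $U_m=U_r\otimes_{\mathbb F_{q^r}}\mathbb F_{q^m}$ for $r\mid m$, then for every sheaf $\mathcal G$ on $X$,

$$\pi^*\mathcal G(U)=\operatorname*{colim}_m\mathcal G(U_m).\tag{4}$$

The model identifies $\varphi^mU$ with $U$, so $mG$ acts on $\mathcal F(U)$. Moreover, the decomposition $\mathbb F_{q^m}\otimes_{\mathbb F_q}\bar{\mathbb F}_q=\prod_{\mathbb Z/m}\bar{\mathbb F}_q$, $a\otimes b\mapsto(\varphi^i(a)b)_i$, gives

$$\overline{U_m}=\coprod_{i\in\mathbb Z/m}\varphi^iU.\tag{5}$$

**Lemma 2.1.** *Let $\mathcal F$ be in $\mathcal T_G$ and $\mathcal G$ in $\mathcal T_{\hat G}$.*

*a) We have $\pi^*\pi_*\mathcal F(U)=\operatorname{colim}_m\bigoplus_{i\in\mathbb Z/m}\mathcal F(\varphi^iU)$, with transition maps and actions as in (1).*

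*b) The functor $\pi_*$ is exact.*

*c) The natural map*

$$\tau:\pi_*\mathcal F\otimes\mathcal G\to\pi_*(\mathcal F\otimes\gamma^*\mathcal G),\qquad f\otimes s\mapsto f\otimes\pi^*s,$$

*carries $t\otimes1$ to $t$. It is an isomorphism for $\mathcal F=\mathbb Z$.*

*Proof.* a) Apply (4) to $\pi_*\mathcal F$ and insert (5). The formulas (1) record what happens to the pieces of (5). The projection $\overline{U_{mn}}\to\overline{U_m}$ maps piece $j$ identically onto piece $j\bmod m$. Twisting by $\varphi$ turns piece $i$ into piece $i+1$. Finally, the $X$-scheme $U_m$ also serves as a model of $gU$, and $g$ acts in (4) through the identity of $U_m$. So $g$ only renumbers the pieces, according to $\varphi^iU=\varphi^{i-a}(gU)$.

b) This holds for any integral morphism, but our case has a direct proof. Let $\mathcal F\to\mathcal F'$ be an epimorphism and $s\in\mathcal F'(\bar V)$. Choose an étale surjection $U'\to\bar V$ over which $s$ lifts, and $r$ such that $\varphi^rU'\cong U'$ over $\bar V$. Let $U$ be the fibre product of $U',\varphi U',\dots,\varphi^{r-1}U'$ over $\bar V$. Then $\varphi U\cong U$ over $\bar V$, so $s$ lifts over every $\varphi^iU$. If $U_m\to V$ is a model of $U$, then by (5) the section $s$ of $\pi_*\mathcal F'$ lifts to $\pi_*\mathcal F$ over the covering $U_m\to V$.

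c) The first claim holds because $\varphi$ fixes $\pi^*s$. Let $\pi_m:X_m\to X$ be the projection. For $\mathcal F=\mathbb Z$, (4) shows that $\tau$ is the colimit of the maps $\pi_{m*}\mathbb Z\otimes\mathcal G\to\pi_{m*}\pi_m^*\mathcal G$. Étale locally, $X_m$ consists of $m$ copies of $X$, and the map becomes the isomorphism $\mathbb Z^m\otimes\mathcal G\to\mathcal G^m$. □

## 3. The derived direct image

For a complex $\mathcal F^\cdot$ in $\mathcal T_G$, let $K(\mathcal F^\cdot)$ be the total complex of

$$\pi_*\mathcal F^\cdot\xrightarrow{\ t-1\ }\pi_*\mathcal F^\cdot,$$

with the two columns in degrees $0$ and $1$. By Lemma 2.1 b), $K$ is exact and preserves quasi-isomorphisms.

**Theorem 3.1.** *There is a natural isomorphism $R\gamma_*\mathcal F^\cdot\cong K(\mathcal F^\cdot)$. In particular, Theorem 1.1 holds.*

*Proof.* Let $\mathcal I$ be injective in $\mathcal T_G$, let $V$ be étale over $X$, and let $\mathbb Z[V]$ be the free abelian sheaf on $V$. For a $G$-module $A$ we have

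$$\operatorname{Hom}_G(A,\mathcal I(\bar V))=\operatorname{Hom}_{\mathcal T_G}(A\otimes\gamma^*\mathbb Z[V],\mathcal I).$$

The right side is exact in $A$, since $\mathbb Z[V]$ has free stalks. So $\mathcal I(\bar V)$ is an injective module over the domain $\mathbb Z[G]$, and is therefore divisible by $\varphi-1$. With (3), this gives an exact sequence

$$0\to\gamma_*\mathcal I\to\pi_*\mathcal I\xrightarrow{\ t-1\ }\pi_*\mathcal I\to0.$$

Now take an injective resolution $\mathcal F^\cdot\to\mathcal I^\cdot$. In the unbounded case this means a K-injective resolution with injective terms, which exists in every Grothendieck abelian category [9, Tag 079P]. We obtain quasi-isomorphisms

$$R\gamma_*\mathcal F^\cdot=\gamma_*\mathcal I^\cdot\xrightarrow{\ \sim\ }K(\mathcal I^\cdot)\xleftarrow{\ \sim\ }K(\mathcal F^\cdot).$$

Theorem 1.1 follows by applying $\pi^*$ and Lemma 2.1 a). □

*Proof of Theorem 1.2.* The sheaf $\pi_*\mathbb Z$ is torsion free, so $K(\mathbb Z)$ is a bounded complex of flat sheaves. Hence $K(\mathbb Z)\otimes\mathcal G^\cdot$ represents $R\gamma_*\mathbb Z\otimes^L\mathcal G^\cdot$. By Lemma 2.1 c), $\tau$ is an isomorphism of complexes from $K(\mathbb Z)\otimes\mathcal G^\cdot$ to $K(\gamma^*\mathcal G^\cdot)$. □

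**Corollary 3.2.** *a) For $\mathcal F$ in $\mathcal T_G$ we have $\gamma_*\mathcal F(U)=\operatorname{colim}_m\mathcal F(U)^{mG}$, and $R^i\gamma_*\mathcal F=0$ for $i>1$. The sheaf $R^1\gamma_*\mathcal F$ is associated with the presheaf*

$$U\mapsto\operatorname*{colim}_m\mathcal F(U)_{mG},$$

*where the transition maps are $N_m^n=\sum_{j=0}^{n-1}\varphi^{-jm}$.*

*b) For a $G$-module $A$, the sheaf $\gamma_*A$ is given by the discrete $\hat G$-module of elements of $A$ with finite orbit. If $\varphi^m-1$ is surjective on $A$ for all $m\geq1$, then $A$ is $\gamma_*$-acyclic.*

*Proof.* a) The $m$th term of the colimit in Theorem 1.1 is $\bigoplus_{i=0}^{m-1}t^i\mathcal F(U)$, and $t^m$ acts on $\mathcal F(U)$ as $\varphi^m$. In other words, it is the module induced from $mG$ to $G$. Its invariants are therefore $\mathcal F(U)^{mG}$, via the $0$th entry. Its coinvariants are $\mathcal F(U)_{mG}$, via $f^{(i)}\mapsto\varphi^{-i}f$. By (1), $\delta_m^n$ induces the inclusion on the former and $N_m^n$ on the latter.

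b) Taking the $0$th entry is the adjunction map $\gamma^*\gamma_*\mathcal F\to\mathcal F$. So the description of $\gamma_*\mathcal F$ in a) respects the action of $G$, which determines that of $\hat G$ by continuity. Now apply a) to connected $U$, for which $A(U)=A$. □

*Example.* The formula for $R^1\gamma_*$ in [2] has to be read with the sheafification included in a). Let $X=\mathbb A^1$, and let $\varphi$ act on $\mathbb Q[x,y]$ by adding $1$ to both variables. Let $\mathcal F\subset\mathbb Q[x,y]$ consist of the sections with values in $\mathbb Q[x]$ over the point $0$ and in $\mathbb Q[y]$ over the point $1$. The presheaf in a) has value $\mathbb Q$ on $\bar X$, but vanishes on $\bar X-\{0\}$ and on $\bar X-\{1\}$.

## 4. Polynomials and extensions

Let $G$ act on $\mathbb Q[x]$ by $(\varphi f)(x)=f(x+1)$, and put

$$N=\mathbb Z+\mathbb Zx,\qquad M=(\mathbb Q+\mathbb Qx)/\mathbb Z .$$

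Taking the coefficient of $x$ gives an extension $0\to\mathbb Z\to N\to\mathbb Z\to0$. Its cocycle is $\varphi^a\mapsto\varphi^ax-x=a$, so its class $e$ generates $\operatorname{Ext}^1_G(\mathbb Z,\mathbb Z)=\operatorname{Hom}(G,\mathbb Z)$.

All orbits in $M$ and in $N\otimes\mathbb Q/\mathbb Z=M/\mathbb Zx$ are finite, so these are discrete $\hat G$-modules. We also write $e$ for the class of $N\otimes\mathbb Q/\mathbb Z$ in $\operatorname{Ext}^1_{\hat G}(\mathbb Q/\mathbb Z,\mathbb Q/\mathbb Z)$.

In coordinates, $M=\mathbb Q/\mathbb Z\oplus\mathbb Q$ with $\varphi(r,s)=(r+s,s)$. Kahn's complex is

$$\mathbb Z^c=[\mathbb Q\to M],$$

placed in degrees $0$ and $1$, where a rational number maps to the class of the constant polynomial.

**Theorem 4.1.** *We have $R\gamma_*\mathbb Z\cong\mathbb Z^c$. In particular, $\gamma_*\mathbb Z=\mathbb Z$ and $R^1\gamma_*\mathbb Z\cong\mathbb Q$.*

*Proof.* For $k,m\geq1$,

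$$(\varphi^m-1)x^k=km\,x^{k-1}+\text{terms of lower degree}.$$

By induction on the degree, $\varphi^m-1$ is surjective on $\mathbb Q[x]$, and hence on $\mathbb Q[x]/\mathbb Z$. By Corollary 3.2 b), the complex $\mathbb Q[x]\to\mathbb Q[x]/\mathbb Z$ is a $\gamma_*$-acyclic resolution of $\mathbb Z$.

The same formula shows that $(\varphi^m-1)f=0$ exactly when $f$ is constant, and that $(\varphi^m-1)f\in\mathbb Z$ exactly when $f=r+sx$ with $ms\in\mathbb Z$. Taking the union over $m$ gives $\gamma_*\mathbb Q[x]=\mathbb Q$ and $\gamma_*(\mathbb Q[x]/\mathbb Z)=M$. □

**Corollary 4.2.** *Every complex $\mathcal G^\cdot$ in $\mathcal T_{\hat G}$ fits into a distinguished triangle (2). The first map is the adjunction map $\eta$, and $\delta$ is the derived tensor product of $\mathcal G^\cdot$ with*

$$\mathbb Q[-1]\to\mathbb Q/\mathbb Z[-1]\xrightarrow{\ e\ }\mathbb Q/\mathbb Z\xrightarrow{\ \beta\ }\mathbb Z[1],\tag{6}$$

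*where $\beta$ is the Bockstein map. If the cohomology sheaves of $\mathcal G^\cdot$ are torsion, then $\eta$ is an isomorphism.*

*Proof.* Truncating $\mathbb Z^c$ gives a triangle $\mathbb Z\to\mathbb Z^c\to\mathbb Q[-1]\to\mathbb Z[1]$. We fix the sign of the second map so that the third is the Yoneda class of

$$0\to\mathbb Z\to\mathbb Q\to M\to\mathbb Q\to0.$$

This sequence is spliced from the Bockstein sequence and $0\to\mathbb Q/\mathbb Z\to M\to\mathbb Q\to0$. Since $M/\mathbb Zx=N\otimes\mathbb Q/\mathbb Z$, the latter is the pull-back of $e$ along $\mathbb Q\to\mathbb Q/\mathbb Z$. Hence the third map is (6).

Now tensor with $\mathcal G^\cdot$ and use Theorems 4.1 and 1.2. The first map is $\eta$ because $\tau(1\otimes s)=\pi^*s$. In the torsion case, $\mathcal G^\cdot\otimes\mathbb Q$ is acyclic. □

By cup product with $e$ on $R\gamma_*\gamma^*\mathcal G^\cdot$ we mean the boundary map obtained from

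$$0\to\gamma^*\mathcal G^\cdot\to N\otimes\gamma^*\mathcal G^\cdot\to\gamma^*\mathcal G^\cdot\to0.\tag{7}$$

**Proposition 4.3.** *Suppose that the cohomology sheaves of $\mathcal G^\cdot$ are sheaves of $\mathbb Q$-vector spaces. Then*

$$(\eta,e\eta):\mathcal G^\cdot\oplus\mathcal G^\cdot[-1]\to R\gamma_*\gamma^*\mathcal G^\cdot$$

*is an isomorphism, and in these coordinates $e$ has matrix $\begin{pmatrix}0&0\\1&0\end{pmatrix}$.*

*Proof.* The inclusion $N\subset\mathbb Q[x]$ maps the extension $e$ to the resolution used in Theorem 4.1, sending $1$ in the quotient $\mathbb Z$ to $x\in\mathbb Q[x]/\mathbb Z$. So $e:\gamma_*\mathbb Z\to R^1\gamma_*\mathbb Z=\mathbb Qx$ sends $1$ to $x$. It follows that the cone of

$$(\eta,e\eta):\mathbb Z\oplus\mathbb Z[-1]\to R\gamma_*\mathbb Z$$

is $\mathbb Q/\mathbb Z[-1]$, whose derived tensor product with $\mathcal G^\cdot$ vanishes.

The sequence $0\to K(\mathbb Z)\to K(N)\to K(\mathbb Z)\to0$ has flat terms, so it remains exact after tensoring with $\mathcal G^\cdot$. By naturality, $\tau$ maps the result to the sequence obtained by applying $K$ to (7). Thus $\tau$ commutes with $e$, and the first claim follows from Theorem 1.2. The matrix is read off from $e^2\in\operatorname{Ext}^2_G(\mathbb Z,\mathbb Z)=0$. □

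## 5. Cohomology groups

The groups $H^i_W(X,-)$ are the derived functors of $\mathcal F\mapsto\mathcal F(\bar X)^G=\Gamma(X,\gamma_*\mathcal F)$. Since $\gamma^*$ is exact, $\gamma_*$ preserves K-injective complexes. Hence $H^i_W(X,\mathcal F^\cdot)=H^i_{\text{ét}}(X,R\gamma_*\mathcal F^\cdot)$. We omit $\gamma^*$ from the notation.

**Theorem 5.1.** *For every complex $\mathcal G^\cdot$ of étale sheaves on $X$, the sequence*

$$\cdots\to H^i_{\text{ét}}(X,\mathcal G^\cdot)\to H^i_W(X,\mathcal G^\cdot)\to H^{i-1}_{\text{ét}}(X,\mathcal G^\cdot\otimes\mathbb Q)\xrightarrow{\ \delta\ }H^{i+1}_{\text{ét}}(X,\mathcal G^\cdot)\to\cdots$$

*is exact, with $\delta$ induced by (6). If the cohomology sheaves of $\mathcal G^\cdot$ are torsion, the two theories agree. If they are sheaves of $\mathbb Q$-vector spaces, then*

$$H^i_W(X,\mathcal G^\cdot)\cong H^i_{\text{ét}}(X,\mathcal G^\cdot)\oplus H^{i-1}_{\text{ét}}(X,\mathcal G^\cdot),$$

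*and $e$ acts by $(a,b)\mapsto(0,a)$.*

*Proof.* Take hypercohomology in Corollary 4.2 and Proposition 4.3. □

For $X$ smooth and $\mathcal G^\cdot=\mathbb Z(n)$, $\mathbb Z/m(n)$ or $\mathbb Q(n)$, these are the comparison results on which the motivic applications in [2, §§6–8] are based.

## References

[1] A. Beilinson, *How to glue perverse sheaves*, in: K-theory, Arithmetic and Geometry, Lecture Notes in Math. 1289, Springer, 1987, 42–51.

[2] T. Geisser, *Weil-étale motivic cohomology*, arXiv:math/0205337.

[3] T. Geisser, *Weil-étale cohomology over finite fields*, Math. Ann. 330 (2004), 665–692; arXiv:math/0404425.

[4] T. Geisser, T. Suzuki, *A Weil-étale version of the Birch and Swinnerton-Dyer formula over function fields*, arXiv:1812.03619.

[5] B. Kahn, *A sheaf-theoretic reformulation of the Tate conjecture*, preprint, 1997.

[6] B. Kahn, *The full faithfulness conjectures in characteristic $p$*, in: Panoramas et Synthèses 41, Soc. Math. France; arXiv:1209.4322.

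[7] S. Lichtenbaum, *The Weil-étale topology on schemes over finite fields*, Compos. Math. 141 (2005), 689–702.

[8] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.

[9] The Stacks Project Authors, *The Stacks Project*.
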